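\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}\newcommand{\II}{\mathcal I}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\diag}{diag}

\title{The Nahm transform for calorons, by a Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the equivalence, due to Charbonneau and Hurtubise,
between $SU(2)$ calorons, solutions to Nahm's equations on a circle, and
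spectral data. A Liouville theorem on $\R^4$ and a count of solutions to an
o.d.e.\ yield both the boundary conditions of the Nahm transform and the
recovery of the caloron. This argument uses neither twistors nor genericity,
and so it applies to every caloron.
\end{abstract}

\section{Introduction}
The Nahm transform builds, out of the solutions to the Dirac equation in a
self-dual gauge field with translation symmetry, a new self-dual field with the
dual symmetry. Formally it is its own inverse \cite{Nahm,CG}, and on the
four-torus the formal argument can be made into a proof \cite{BvB}. On a
non-compact space the Dirac operator fails to be Fredholm at certain parameters,
and the work lies in finding out what the transform does there.

For monopoles this was done with spectral curves by Hitchin \cite{Hi} and by
Hurtubise and Murray \cite{HM}, and with approximate harmonic spinors by
Nakajima \cite{Nak}. For calorons, that is, instantons on $S^1\times\R^3$, Nye
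and Singer \cite{Nye,NS} constructed the two transforms. Charbonneau and
Hurtubise \cite{CH} proved that they are inverse to each other on the closure of
the set of generic calorons. Their proof encodes a generic caloron by the
spectral data of Garland and Murray \cite{GM}, follows these data through both
transforms, and takes limits with the help of the description of moduli in
\cite{CH2}. Cherkis, Larra\'\i n-Hubach and Stern \cite{CLS} have since treated
multi-Taub-NUT spaces analytically, starting from the asymptotics of the
connection and of its harmonic spinors.

The proof below reverses the usual order of things. We apply the inverse
transform before knowing the boundary conditions. Its rank is at least the
number of irreducible poles plus the number of vectors entering the jumps. Its
rank is at most two, by a Liouville theorem. This leaves room for exactly one
pole or one jump at each of the two boundary points, which is the boundary
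condition, and the same argument returns the caloron. Harmonic spinors are
never expanded at infinity, no caloron is rebuilt from twistor data, and no
boundary condition has to be carried to a limit.

We rely on three results that are also inputs to \cite{CH}: the index theorem of
\cite{NS}, Nye's construction of a caloron from Nahm data, and the description
of the spectral curves in \cite{GM}. The last serves only to say which calorons
are generic. No result proved in \cite{CH} or \cite{CH2} is assumed.

Section \ref{sec:setup} recalls the transforms. Section \ref{sec:boundary} shows
that the transform of a caloron satisfies a weak matching condition, and Section
\ref{sec:inverse} deduces that the transforms are inverse bijections. These two
sections contain the new argument. Section \ref{sec:spectral} adds the spectral
data, condensing ideas of \cite{Hi,HM,CH}, and ends with the main result,
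Theorem \ref{main}. Section \ref{sec:moduli} shows that generic solutions are
dense.

\section{The transforms of Nye and Singer}\label{sec:setup}
Indices $m,n,p$ run from $0$ to $3$, and $a$ from $1$ to $3$. The quaternions act
on $\Sp=\mathbb C^2$ by $e_0=1$ and $e_a=-i\sigma_a$, where the $\sigma_a$ are
the Pauli matrices. Fix $0<\mu_1<\mu_0/2$ and integers $k\ge1$, $j\ge0$. Objects
are unframed and taken up to gauge equivalence. A \emph{test} section is a
smooth section with compact support.

\subsection{The two kinds of gauge field.}
\noindent{\bf A- Calorons.}
Let $X=S^1\times\R^3$, with coordinates $x_0=t$, of period $\ell=2\pi/\mu_0$, and
$x_a$. Let $r$ be the radius in $\R^3$. A caloron of charge $(k,j)$ is a
self-dual $SU(2)$ connection $\nabla$ on a bundle $V$ over $X$, with $L^2$
curvature and the boundary conditions of \cite{Nye} and \cite[Sec.~2.1]{CH}. Its
$dt$ component has eigenvalues $\pm i(\mu_1-j/2r)+O(r^{-2})$, and its relative
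second Chern class is $k$. These conditions enter only through the results we
quote.

\medskip\noindent{\bf B- Nahm data.}
The \emph{boundary points} $\lambda=\pm\mu_1$ cut $\R/\mu_0\Z$ into
$I_0=(\mu_1,\mu_0-\mu_1)$ and $I_1=(-\mu_1,\mu_1)$. Near $\lambda$ we put
$s=z-\lambda$, and $\jump f$ is the right limit of $f$ minus its left limit. Let
$K$ be a Hermitian bundle of rank $k$ over $I_0$ and $k+j$ over $I_1$, with a
unitary connection $\hat\nabla_0=d/dz+T_0$ and skew-adjoint endomorphisms
$\hat\nabla_a=T_a$. In a gauge with $T_0=0$, Nahm's equations are
$dT_1/dz=[T_2,T_3]$ and its cyclic permutations. Equivalently $dA/dz=[A,A_+]$,
where
\[A=(T_1+iT_2)-2iT_3\zeta+(T_1-iT_2)\zeta^2,\qquad A_+=-iT_3+(T_1-iT_2)\zeta .\]
They imply
\begin{equation}\label{convex}
\frac{d^2}{dz^2}|T|^2=6\Bigl|\frac{dT}{dz}\Bigr|^2 .
\end{equation}
The next lemma is standard; the gradient flow is Kronheimer's \cite{Kr}.

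\begin{lemma}\label{poles}
At an end of an interval, any solution with $T_0=0$ has the form
$T_a=R_a/s+O(1)$, where the residues $R_a$ define a representation of $su(2)$.
If this is the sum of a trivial representation and an irreducible one of
dimension $j$, the off-diagonal blocks of $T_a$ are $O(|s|^{(j-1)/2})$.
\end{lemma}
\begin{proof}
The characteristic polynomial of $A$ is constant. So if $|T|\to\infty$ along a
sequence, any limit of $T/|T|$ has $A(\zeta)$ nilpotent for all $\zeta$. Such a
limit is not a commuting triple, as $A(\zeta)$ would then be normal, hence zero.
Thus (\ref{convex}) is at least $c|T|^4-C$. Comparison with
$C'((s-s_1)^{-2}+(s_2-s)^{-2})$ on subintervals $(s_1,s_2)$ shows that $Y=sT$ is
bounded.

In the variable $\log|s|$, $Y$ follows the gradient flow of
$\frac12|Y|^2+\ip{Y_1}{[Y_2,Y_3]}$. The critical points are the representations
$R_1=-[R_2,R_3]$, etc., which form finitely many unitary orbits. On triples in a
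spin $l$ summand of the matrices, the Hessian has eigenvalues $l+1,0,-l$ (only
$1$ if $l=0$), and its kernel is tangent to the orbit. By the stable manifold
theorem for Morse--Bott functions, $Y=R+O(s)$. In the last case of the
statement, the off-diagonal block of $Y$ tends to zero and solves a linear
equation $s\,dy/ds=(\text{Hessian}+O(s))y$ with $l=(j-1)/2$. It is therefore
$O(|s|^{l+1})$.
\end{proof}

A \emph{matched solution} is a solution on $I_0\cup I_1$ with the following data
at each $\lambda$:
\begin{itemize}
\item a Hermitian space $K_\lambda$, with isometric embeddings $\iota$ into the
two limiting fibres of $K$, whose images are killed by the residues;
\item an inner product space $U_\lambda$ and a map
$u^*\colon K_\lambda\otimes\Sp\to U_\lambda$, with adjoint $u$, such that
\begin{equation}\label{match}
\sum_a\jump{\iota^*T_a\iota}\otimes e_a=uu^*-\tfrac12\tr_\Sp(uu^*)\otimes1 .
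\end{equation}
\end{itemize}
Let $W$ be the space of sections $\kappa$ of $K$ that are $L^2_1$ on each
interval and whose two limits at $\lambda$ come from a single
$\kappa_\lambda\in K_\lambda$. Then $\kappa-\iota\kappa_\lambda=o(|s|^{1/2})$,
and $T_a\kappa\in L^2$ by Hardy's inequality. Put
$U=U_{\mu_1}\oplus U_{-\mu_1}$, and for $x\in\R^4$ define
\[\hat D_x=\Bigl(\sum_me_m(\hat\nabla_m+ix_m),\,u^*\Bigr)\colon
W\otimes\Sp\to L^2(K\otimes\Sp)\oplus U .\]
Integration by parts and (\ref{match}) give
\begin{equation}\label{weitz}
\|\hat D_x\kappa\|^2=\sum_m\|(\hat\nabla_m+ix_m)\kappa\|^2
+\tfrac12\sum_\lambda\ip{\kappa_\lambda}{\tr_\Sp(uu^*)\kappa_\lambda}.
\end{equation}
The solution is \emph{irreducible} if every $\hat D_x$ is injective. By
(\ref{weitz}), this excludes sections killed by $u^*$ and by all the
$\hat\nabla_m+ix_m$. In particular:
\begin{itemize}
\item[($*$)] An irreducible solution has no non-zero summand that passes through
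both $K_\lambda$ and is killed by $u^*$.
\end{itemize}
Indeed, such a summand is a smooth periodic solution. By (\ref{convex}) its
$T_a$ are parallel and commute, so they share an eigenvector with the holonomy.

\emph{Nahm data of charge $(k,j)$} are irreducible matched solutions that satisfy
the following at both boundary points.

\smallskip{\it Case $j>0$.} $K_\lambda$ is the whole fibre on the side of $I_0$,
the residues are irreducible on its complement on the side of $I_1$, and
$U_\lambda=0$.

\smallskip{\it Case $j=0$.} $K_\lambda$ is the whole fibre on both sides,
$U_\lambda$ is a line, and $u\ne0$. Writing $u=(u_1,u_2)$, Equation
(\ref{match}) becomes
\begin{equation}\label{rankone}
\jump A=(iu_2+u_1\zeta)(u_1^*+iu_2^*\zeta),
\end{equation}
which determines $u$ up to a phase.

\smallskip These are the conditions of \cite[Sec.~2.1.B]{CH}. Two further
conditions imposed there are automatic: the off-diagonal decay, by Lemma
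\ref{poles}, and the symmetry $T_a(0)^T=T_a(0)$, by the end of Section
\ref{sec:inverse}.

\subsection{The two transforms.}
Given a caloron, put $\nabla^z=\nabla+iz\,dt$ and $D_z=\sum e_m\nabla^z_m$.
Self-duality means that $D_z^*D_z$ is the scalar operator
$\Delta_z=-\sum(\nabla^z_m)^2$. In particular $D_z$ is injective.

\begin{theorem}[Nye--Singer \cite{NS}]\label{index}
For $z\notin\pm\mu_1+\mu_0\Z$, the operator $D_z\colon L^2_1\to L^2$ is Fredholm.
The space $K_z=\ker D_z^*$ has dimension $k$ over $I_0$ and $k+j$ over $I_1$.
\end{theorem}

For such $z$, the inverse $G_z=\Delta_z^{-1}$ is bounded and
$P_z=1-D_zG_zD_z^*$ is the projection onto $K_z$. Both preserve exponential
decay, since conjugation by a weight $e^{\delta\sqrt{1+r^2}}$ perturbs $\Delta_z$
only slightly. As $K_z$ is the image of the test spinors, its elements decay
exponentially. Multiplication by $e^{-i\mu_0t}$ identifies $K_z$ with
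$K_{z+\mu_0}$. The transform of the caloron is $K$, with
\[\hat\nabla_0=P\frac{d}{dz},\qquad T_a=-iPx_a .\]

Given a matched solution, let $\hat V_x$ be the orthogonal complement of the
image of $\hat D_x$, and $\hat P_x$ the projection onto it. Multiplication by
$e^{-iz\ell}$ identifies the fibres at $t$ and $t+\ell$.

\begin{theorem}[Nye {\cite[Ch.~3]{Nye}}]\label{nye}
For Nahm data of charge $(k,j)$, the bundle $\hat V$ has rank two and the
connection $\hat Pd$ is a caloron of charge $(k,j)$.
\end{theorem}

Nye works with unitary groups and needs no symmetry condition. The structure
group is nevertheless $SU(2)$: the curvature of the determinant is harmonic and
$L^2$, hence zero, and its holonomy is trivial at infinity.

\subsection{Identities common to both transforms.}
Each transform starts from skew operators $\nabla_m$ and commuting operators
$\partial_m$ with $[\partial_m,\nabla_n]=i\delta_{mn}$. For a caloron these are
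$\nabla^z_m$ and $\partial_0=d/dz$, $\partial_a=-ix_a$. For Nahm data they are
$\hat\nabla_m+ix_m$ and $\partial/\partial x_m$; components in $U$ are then
dropped from the formulae below. In both cases $G=(D^*D)^{-1}$ commutes with the
quaternions and $P=1-DGD^*$. From $[\partial_m,D]=ie_m$ and $PD=0$ we get
\begin{gather}
[\partial_m,G]=2iG\nabla_mG,\qquad (1-P)\partial_mP=iDG\bar e_mP,\label{dG}\\
P\partial_mP=P\partial_m-iPe_mGD^*.\label{dP}
\end{gather}
Hence the curvature of $P\partial$ is $PG(e_m\bar e_n-e_n\bar e_m)P$, which is
self-dual. For a caloron, this gives Nahm's equations.

Now tensor with a second copy of $\Sp$, on which a quaternion $q$ acts as $q'$.
Let $\epsilon\colon\Sp\otimes\Sp\to\mathbb C$ be the determinant. Then
\[\epsilon q'=\epsilon\bar q,\qquad \epsilon q\epsilon^*=\tr q,\qquad
\sum e_me_m'=2\epsilon^*\epsilon .\]
The following identities are the classical ones behind reciprocity
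\cite{Nahm,CG,BvB}.

\begin{lemma}
If $\kappa=P\kappa$ has values in this tensor product, then
\begin{align}
\sum\partial_m(G\epsilon e_m'\kappa)&=G\epsilon\sum e_m'P\partial_m\kappa,\label{id1}\\
4i\nabla_nG\epsilon\kappa&=\epsilon e_n'\sum\bar e_m'(1-P)\partial_m\kappa.\label{id2}
\end{align}
Moreover
\begin{equation}\label{id3}
-\sum[\partial_m,[\partial_m,G]]=4G\epsilon P\epsilon^*G .
\end{equation}
\end{lemma}
\begin{proof}
Substitute (\ref{dG}). Then (\ref{id1}) reduces to
$\sum_m\bar e_me_n\bar e_m=-2\bar e_n$, and (\ref{id2}) reduces to
$\sum_me_m\bar e_ne_p\bar e_m=4\delta_{np}$. Both sides of (\ref{id3}) equal
$8G(1+\sum\nabla_mG\nabla_m)G$.
\end{proof}

\section{From a caloron to a matched solution}\label{sec:boundary}
\subsection{The Green's function at a boundary point.}
Fix a caloron and a boundary point $\lambda$. The inequalities of Kato and Hardy
give
\begin{equation}\label{hardy}
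\|v/r\|\le2\|\nabla^zv\|
\end{equation}
for every real $z$. So for a test section $f$ there is, even at $z=\lambda$, a
unique solution $v=G_zf$ of $\Delta_zv=f$ with $v/r$ and $\nabla^zv$ in $L^2$.
These two norms are bounded uniformly in $z$. By elliptic regularity and
uniqueness, $G_zf$ is continuous in $z$ in the $C^\infty_{\rm loc}$ topology.

\begin{lemma}\label{green}
The distribution kernel of $dG_z/dz$ has a limit on each side of $\lambda$. The
operator $Q=-\jump{dG_z/dz}$ is non-negative on test sections, and
$\Delta_\lambda Q=0$. For a smooth family $\phi_z$ of test spinors,
$\|P_zG_z\phi_z\|$ is square integrable near $\lambda$.
\end{lemma}
\begin{proof}
Put $g(s)=\ip f{G_{\lambda+s}f}$. The terms with $m\ne0$ in (\ref{id3}) are
commutators of $G$ with coordinates, so they are continuous at $s=0$. Hence
\begin{equation}\label{concave}
g''(s)=-4\|P\epsilon^*Gf\|^2+O(1)\qquad(s\ne0).
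\end{equation}
So $g'$ has limits $g'(0+)>-\infty$ and $g'(0-)<+\infty$, and these are the
one-sided derivatives of $g$. We claim that
\begin{equation}\label{second}
g(s)+g(-s)\le2g(0)+o(s).
\end{equation}
This gives $g'(0+)\le g'(0-)$, so that both are finite.

For $z\ne\lambda$, the section $G_zf$ decays exponentially, and integration by
parts gives
\[\int_Xr^{-1}|\nabla^z(rG_zf)|^2=\re\ip f{rG_zf}.\]
By Fatou's lemma, $v_0=G_\lambda f$ satisfies
$\int r^{-1}|\nabla^\lambda(rv_0)|^2<\infty$. Take $v=e^{-|s|r}v_0$ as an
approximation to $G_zf$, where $z=\lambda+s$. One computes
\[\Delta_zv-f=(e^{-|s|r}-1)f+
\frac{2e^{-|s|r}}r\bigl(|s|\nabla_r-is\nabla_0^\lambda\bigr)(rv_0).\]
By (\ref{hardy}) and dominated convergence,
\begin{align*}
\|\nabla^z(G_zf-v)\|^2&\le4\|r(\Delta_zv-f)\|^2\\
&\le Cs^2+C|s|\int_X\bigl(|s|re^{-2|s|r}\bigr)\,r^{-1}|\nabla^\lambda(rv_0)|^2=o(s).
\end{align*}
Thus $g(s)=2\re\ip fv-\|\nabla^zv\|^2+o(s)$. The same $v$ serves for $-s$, so the
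average of $g(\pm s)$ is
\[2\re\ip fv-\|\nabla^\lambda v\|^2-s^2\|v\|^2+o(s).\]
The first two terms add up to $g(0)-\|\nabla^\lambda(v_0-v)\|^2$. This proves
(\ref{second}).

Polarisation and the uniform boundedness principle now give the limits of the
kernel, and $Q\ge0$. Differentiating $\Delta_zG_zf=f$ gives $\Delta_\lambda Q=0$.
Finally, for a smooth family $f_z$, the function $\ip{f_z}{(dG_z/dz)f_z}$ is
bounded, and its derivative is $-4\|P\epsilon^*Gf_z\|^2+O(1)$ as in
(\ref{concave}). Taking for $f_z$ the components of $\phi_z$ proves the last
assertion.
\end{proof}

\subsection{Matching.}
Let $K_\lambda$ be the $L^2$ kernel of $D_\lambda^*$. On test spinors, the
projection onto it is still $P_\lambda=1-D_\lambda G_\lambda D_\lambda^*$. Let
$U_\lambda$ be the space of test sections of $V$ modulo the kernel of $Q$, with
inner product $\ip{Q\,\cdot}{\cdot}$. Write $[f]$ for the class of $f$. We make no
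claim yet about the dimensions of these spaces.

\begin{proposition}\label{matched}
The transform of a caloron is a matched solution, with
\[\iota(P_\lambda\phi)=\lim_{z\to\lambda\pm}P_z\phi,\qquad
u^*(P_\lambda\phi)=-i[\epsilon D_\lambda^*\phi].\]
Here $\phi$ is a test section, of $V\otimes\Sp$ and of $V\otimes\Sp\otimes\Sp$
respectively, and the limit is taken in a gauge with $T_0=0$. For a smooth family
$\phi_z$ of test spinors, $P_z\phi_z$ lies in $W$ near $\lambda$.
\end{proposition}
\begin{proof}
By (\ref{dP}) and Lemma \ref{green}, all the $\hat\nabla_m(P_z\phi_z)$ are square
integrable. So the limits exist, and are killed by the residues. The function
\begin{equation}\label{norm}
\|P_z\phi\|^2=\|\phi\|^2-\ip{D_z^*\phi}{G_zD_z^*\phi}
\end{equation}
is continuous at $\lambda$. Hence $\iota$ is well defined and isometric on a dense
subspace of $K_\lambda$. That subspace is then finite dimensional, and so is all
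of $K_\lambda$.

If $P_\lambda\phi=0$, then (\ref{norm}) is $o(s)$, and the jump
$\ip{D^*\phi}{QD^*\phi}$ of its derivative vanishes. So $u^*$ is well defined.

By (\ref{dG}), $GD^*G=\frac i2\sum\bar e_m[\partial_m,G]$, in which only the term
$m=0$ jumps. Therefore
\begin{equation}\label{jumpPG}
\jump{PG}=\tfrac i2DQ,\qquad\jump{GP}=-\tfrac i2QD^* .
\end{equation}
With (\ref{dP}), this gives
$\jump{\ip{P\phi}{T_aP\phi}}=\frac12\ip{D^*\phi}{e_aQD^*\phi}$. The poles do not
contribute to the left side, since $P_z\phi-\iota P_\lambda\phi=o(|s|^{1/2})$. As
$\epsilon^*\epsilon=\frac12\sum e_me_m'$, this is (\ref{match}).
\end{proof}

The quaternionic structures of $V$ and $\Sp$ combine to an antiunitary involution
$J$ that commutes with $D_0$. It maps $K_z$ to $K_{-z}$, preserves the connection,
and satisfies $JT_a(z)J=-T_a(-z)$. It exchanges the data at the two boundary
points.

\section{Inverting the transforms}\label{sec:inverse}
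\subsection{From a caloron, and back.}
We lift the caloron to $\R^4$, as Kraan and van Baal do \cite{KvB}, and write
$D$, $\Delta$ for the lifted operators with $z=0$. For $w\in L^2(K\otimes\Sp)$ and
$c\in U$, set
\[\check w=\int e^{izt}w_z\,dz,\qquad
\Theta(w,c)=2\int e^{izt}G_z\epsilon w_z\,dz+\sum_\lambda e^{i\lambda t}Qc_\lambda ,\]
integrating over the circle. By Plancherel's theorem, $w\mapsto\check w$ is a
multiple of an isometry into $L^2(\R^4)$. By Lemma \ref{green}, the second
integral converges as a distribution, continuously in $w$. Both sections are
smooth, because
\[D^*\check w=0,\qquad\Delta\Theta(w,c)=2\epsilon\check w .\]

The next lemma is the heart of the proof. It is suggested by the formula
$v(x)^*v(y)/4\pi^2|x-y|^2$ for the Green's function of an ADHM instanton
\cite{CFGT,CWS}.

\begin{lemma}\label{liouville}
Let $(w,c)\in\hat V_y$ and $\varphi=\Theta(w,c)$. Then $(\nabla\varphi)(y)=0$, and
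the map $\mathcal E_y\colon\hat V_y\to V_y$, $(w,c)\mapsto\varphi(y)$, is
injective.
\end{lemma}
\begin{proof}
Let $\phi$ be a test section of $V\otimes\Sp\otimes\Sp$ on $\R^4$, and let $\phi_z$
be the sum of the translates of $e^{-izt}\phi$ by $\ell\Z$. The map
$\phi\mapsto\phi_z$ takes $\nabla_m$ to $\nabla_m^z$ and $-ix_m$ to $\partial_m$.
Put $q=\sum(x_m-y_m)e_m$ and $\rho=|x-y|$. By Proposition \ref{matched} and
(\ref{dP}),
\[i\hat D_y(P_z\phi_z)=\bigl(P_z(q'\phi)_z+2P_z\epsilon^*G_z\epsilon(D^*\phi)_z,\
[\epsilon(D^*\phi)_\lambda]\bigr).\]
This is orthogonal to $(w,c)$, so
$\ip{\check w}{q'\phi}+\ip\varphi{\epsilon D^*\phi}=0$. As $\phi$ is arbitrary,
\begin{equation}\label{key}
\bar q'\check w+\sum e_m\epsilon^*\nabla_m\varphi=0 .
\end{equation}
Taking norms gives $2|\nabla\varphi|^2=\rho^2|\check w|^2$, so
$(\nabla\varphi)(y)=0$. Applying $\epsilon q'$ to (\ref{key}) gives
$\Delta\varphi=-4\rho^{-1}\nabla_\rho\varphi$, that is,
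\[\Delta(\varphi/\rho^2)=0\qquad(x\ne y).\]

Suppose $\varphi(y)=0$. Then $\varphi/\rho^2$ is bounded near $y$, so
$|\varphi/\rho^2|^2$ extends to a subharmonic function on $\R^4$. Let $h(\rho)$ be
the root mean square of $|\varphi|$ on the sphere of radius $\rho$. Then
$h/\rho^2$ is non-decreasing. On the other hand
$\int\rho\,h'(\rho)^2d\rho\le C\|\check w\|^2$, so $h=O(\sqrt{\log\rho})$ at
infinity. Hence $\varphi=0$, and so $w=0$. The two terms
$e^{i\lambda t}Qc_\lambda$ have different multipliers under translation by
$\ell$, so $c=0$ as well.
\end{proof}

\begin{proposition}\label{down}
The transform of a caloron of charge $(k,j)$ consists of Nahm data of charge
$(k,j)$, and their transform is the original caloron.
\end{proposition}
\begin{proof}
\emph{The count.} Let $d_\lambda$ be $\dim U_\lambda$ plus the number of
irreducible summands, trivial ones included, of the residues on the two
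orthogonal complements of $K_\lambda$.

On each interval, $\hat D_y^*w=0$ is an o.d.e., which near an end has the form
\[\frac{dw}{ds}=\Bigl(\frac1s\sum R_a\otimes e_a+O(1)\Bigr)w .\]
On a summand of spin $l$, the matrix $\sum R_a\otimes e_a$ has eigenvalue $l$ with
multiplicity $2l+2$, and $-l-1$ with multiplicity $2l$. Suppose that $K$ has rank
$N$ on the interval and that the residue has $b$ summands. By Levinson's theorem,
$N+b$ of the $2N$ independent solutions are bounded at that end. If the other end
has $b'$ summands, at least $b+b'$ are bounded at both.

A pair $(w,c)$ with $w$ a bounded solution lies in $\hat V_y$ as soon as
$\jump{\iota^*w}=uc_\lambda$ at each $\lambda$. This imposes $2\dim K_\lambda$
conditions, which cancel the summands in the two copies of $K_\lambda$. With Lemma
\ref{liouville},
\[d_{\mu_1}+d_{-\mu_1}\le\dim\hat V_y\le2 .\]
The involution $J$ gives $d_{\mu_1}=d_{-\mu_1}$, so $d_\lambda\le1$.

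The two complements of $K_\lambda$ differ in dimension by $j$. If $j>0$, it
follows that one of them is zero, the other is irreducible, and $U_\lambda=0$. If
$j=0$, both are zero and $\dim U_\lambda\le1$.

\emph{A vanishing.} By the closed graph theorem, $\Theta$ is continuous from
$L^2\oplus U$ to smooth sections. We claim that
\begin{equation}\label{vanish}
\Theta(\hat D_y\kappa)(y)=0\qquad\text{for all }\kappa\in W\otimes\Sp .
\end{equation}
By density, we may assume that near each $\lambda$ we have $\kappa=P_z\phi$, with
$\phi$ a test section. Apply (\ref{id1}) and evaluate at $x=y$, where
$\partial_a+iy_a$ vanishes. The integrand defining $\Theta$ becomes the
$z$-derivative of $2e^{izy_0}(G_z\epsilon\kappa)(y)$. So the left side of
(\ref{vanish}) is
\[\sum_\lambda e^{i\lambda y_0}\bigl(Qu^*\kappa_\lambda-2\jump{G\epsilon\kappa}\bigr)(y),\]
which is zero by (\ref{jumpPG}). The one-sided limits hold pointwise, by elliptic
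regularity.

\emph{Irreducibility.} Let $\kappa\in W$ be killed by $u^*$ and all the
$\hat\nabla_m+iy_m$. For $x\ne y$, the operator $\hat D_x$ acts on
$\kappa\otimes\Sp$ by the invertible matrix $iq$. By (\ref{vanish}), $\Theta$
vanishes on $\kappa\otimes\Sp$. Applying $\Delta$ gives $\kappa=0$. When $j=0$,
($*$) and the symmetry $J$ now show that $u\ne0$ at both points. So we have Nahm
data.

\emph{The connection.} By Theorem \ref{nye} and Lemma \ref{liouville},
$\mathcal E\colon\hat V\to V$ is a bundle isomorphism, and it commutes with
translation by $\ell$. For a section $v(y)$ of $\hat V$, Lemma \ref{liouville} and
(\ref{vanish}) give
\[\nabla_m(\mathcal Ev)=\Theta\Bigl(\frac{\partial v}{\partial y_m}\Bigr)(y)
=\mathcal E\Bigl(\hat P\frac{\partial v}{\partial y_m}\Bigr).\]
So $\mathcal E$ is parallel, and $\mathcal E(\mathcal E^*\mathcal E)^{-1/2}$ is a
gauge equivalence.
\end{proof}

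\subsection{From Nahm data, and back.}
This direction is the classical computation of \cite{Nahm,CG}.

\begin{proposition}\label{up}
Nahm data are isomorphic to the transform of the caloron they define.
\end{proposition}
\begin{proof}
Near a pole of spin $l$,
\[\sum_a|(R_a/s+ix_a)\kappa|^2\ge
\Bigl(\frac{l(l+1)}{s^2}-\frac{2lr}{|s|}+r^2\Bigr)|\kappa|^2\ge\frac{r^2}{l+1}|\kappa|^2 .\]
So (\ref{weitz}) is at least $cr^2\|\kappa\|^2$ for large $r$, and
$\hat G_x=(\hat D_x^*\hat D_x)^{-1}$ has norm $O(r^{-3/2})$ from $L^2$ to $C^0$. On
compact subintervals, both $\hat D_x^*\hat D_x$ and $\hat D_x\hat D_x^*$ have the
form $-(d/dz+it)^2+r^2+O(r)$. There, by the maximum principle, a unit vector
$w\in\hat V_x$, the section $\hat G_xw$ and their $z$-derivatives are exponentially
small in $r$. Also, a cut-off of $e^{-it(z'-z)-r|z'-z|}/2r$ is a fundamental
solution up to an error $O(r^{-1/2})$ in $L^2$, so that
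\begin{equation}\label{coulomb}
\hat G_x(z,z)=\frac1{2r}+O(r^{-2}).
\end{equation}

Let $\tilde K$ be the transform of the caloron $\hat V$. For $z\in I_0\cup I_1$,
define the bounded map
\[\Lambda_z\colon L^2(X,\hat V\otimes\Sp)\to K_z,\qquad
\Lambda_z\psi=\int_Xe^{izt}\bigl(\hat G_x\epsilon\psi(x)\bigr)(z)\,d^4x .\]
Integrating (\ref{id1}) by parts gives $\Lambda_zD_z=0$, so
$\Lambda_z=\Lambda_zP_z$. By (\ref{id3}) and (\ref{coulomb}),
\[\Lambda_z\Lambda_z^*=-\frac14\int_X\sum\frac{\partial^2}{\partial x_m^2}\hat G_x(z,z)
=\frac{\pi\ell}2 ;\]
to see the last equality, move the derivatives onto a cut-off $\chi(r/R)$ and let
$R\to\infty$. The ranks of $\tilde K$ and $K$ agree, by Theorems \ref{index} and
\ref{nye}. So $\Lambda\colon\tilde K\to K$ is a constant multiple of a unitary map.

For $\psi\in\tilde K_z$, the right side of (\ref{id2}) is
$e^{-izt}\epsilon e_n'\sum\bar e_m'\,\partial(e^{izt}\psi)/\partial x_m$. Hence
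\[\int_Xe^{izt}\bigl((\hat\nabla_n+ix_n)\hat G_x\epsilon\psi\bigr)(z)\,d^4x=0 .\]
For $n=a$ this says that $\Lambda$ intertwines the $T_a$, and for $n=0$ that it
intertwines the connections. Finally, for a test spinor $\phi$, the section
$\Lambda_zP_z\phi=\Lambda_z\phi$ lies in $W$ near $\lambda$, because $\hat G_x$
takes values in $W$. So $\Lambda$ respects the embeddings $\iota$.
\end{proof}

It follows that all Nahm data carry the involution $J$. In a basis of $K_0$ fixed
by $J$, we have $T_a(0)^T=T_a(0)$.

\section{Nahm data and spectral data}\label{sec:spectral}
\subsection{Sheaves on an interval.}
We recall Hitchin's correspondence \cite{Hi}. Let $(\eta,\zeta)$ be the usual
coordinates on $T\PP^1$, let
$\tau(\eta,\zeta)=(-\bar\eta/\bar\zeta^2,-1/\bar\zeta)$, and put
$f^\dagger=(f\circ\tau)^*$. The line bundle $L^z$ has transition function
$e^{-z\eta/\zeta}$ from the chart $\zeta\ne\infty$ to the chart $\zeta\ne0$.

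By direct image, a compactly supported sheaf $\LL$ of pure dimension one on
$T\PP^1$ is the same as a bundle $E$ on $\PP^1$ with a map $M\colon E\to E(2)$. Its
curve is $\det(\eta-M)=0$. A \emph{form} on $\LL$ is a perfect holomorphic
pairing of the conjugate of the fibre of $E$ at $-1/\bar\zeta$ with the fibre at
$\zeta$, for which $M/\zeta$ is self-adjoint. It induces a form on
$\LL\otimes L^z$ for real $z$. We call $\LL$ \emph{positive} if $E$ is trivial,
that is, $\LL(-1)$ has no cohomology, and the form is a Hermitian metric on
$H^0(E)$.

Solutions to Nahm's equations on an interval are equivalent to flows
$\LL_z=\LL_0\otimes L^z$ that are positive on that interval. To see this, put
$A_-=A_+-A/\zeta=-A_+^\dagger$. Given a solution and any real $\lambda$, build the
bundle $E$ of $\LL_\lambda$ from the solutions of $dw/dz+A_+w=0$ for
$\zeta\ne\infty$, and those of $d\tilde w/dz+A_-\tilde w=0$ for $\zeta\ne0$. Set
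\[\tilde w=e^{sA/\zeta}w,\qquad M=A,\qquad\ip vw=v^\dagger e^{sA/\zeta}w,
\qquad s=z-\lambda .\]
For $\lambda$ inside the interval, evaluation at $\lambda$ shows positivity.
Conversely, given a positive flow, $M$ acts on $H^0(\LL_z)$ by a quadratic
polynomial $A(\zeta)$. If $(w,\tilde w)$ is a family of global sections, so is
$(dw/dz-A_+w,\ d\tilde w/dz-A_-\tilde w)$. This defines a unitary connection, for
which $dA/dz=[A,A_+]$.

Nahm data thus give flows $\LL^0_z,\LL^1_z$ on real curves $S_0=\{p_0=0\}$ and
$S_1=\{p_1=0\}$, where $p_0,p_1$ are monic in $\eta$ of degrees $k$ and $k+j$. The
data are \emph{generic} if the curves are reduced and have no common component. A
reducible solution has a common component, coming from its constant eigenvalues.

\subsection{The boundary conditions in terms of sheaves.}
Let $(E^0,M^0)$ and $(E^1,M)$ be the two sheaves at $\lambda=\pm\mu_1$. For a
section $\sigma$ of $E^1(1-j)$, put $\sigma^\vee=(\pm\zeta)^{1-j}\ip\sigma\cdot$. A
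\emph{junction} is a non-zero $\sigma$, together with an isometric inclusion
$E^0\subset E^1$, such that:
\begin{itemize}
\item if $j>0$, then $\sigma^\vee M^i\sigma$ is $0$ for $i<j-1$ and $1$ for
$i=j-1$, the orthogonal complement of $\sigma,M\sigma,\dots,M^{j-1}\sigma$ is $E^0$,
and $M^0$ is the compression of $M$;
\item if $j=0$, then $E^0=E^1$ and $M-M^0=\sigma\sigma^\vee$.
\end{itemize}
This is an invariant version of the normal form used in \cite{Hu,HM,CH}.

\begin{lemma}\label{junction}
Take solutions on $I_0$ and $I_1$, with $\LL^0_\lambda$ positive. The ways of
matching them at $\lambda$ under the boundary conditions for Nahm data correspond
to junctions, up to the phase of $\sigma$.
\end{lemma}
\begin{proof}
For $j\le1$, either structure makes both solutions regular at $\lambda$, and the
statement is a translation. For $j=0$, take $\sigma=iu_2+u_1\zeta$ in
(\ref{rankone}). For $j=1$, take a unit vector orthogonal to $K_\lambda$. So let
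$j\ge2$ and $l=(j-1)/2$.

Suppose the boundary conditions hold. Let $v$ be a unit lowest weight vector of
the residue, and $N$ the residue of $A/\zeta$. Then $N^j=0$, the vector
$\zeta^{j-1}e^Nv$ is a constant highest weight vector, and
$v^*N^{j-1}v=(-1)^{j-1}(j-1)!$. One checks this for $j=2$ and takes symmetric
powers.

There is a unique solution $\sigma=|s|^l(v+O(s))$ of $d\sigma/dz+A_+\sigma=0$. By the
same uniqueness for $A_-$, the solution $\zeta^{j-1}e^{sA/\zeta}\sigma$ is regular at
$\zeta=\infty$. So $\sigma$ is a section of $E^1(1-j)$. Since
\[\ip\sigma{(M/\zeta)^i\sigma}=\lim_{s\to0}|s|^{j-1}s^{-i}\,v^*e^NN^iv\]
and $s$ has sign $\mp$, a positive multiple of $\sigma$ has the required moments.

Let $w=(w_1,w_2)$ be a solution, in blocks of sizes $k$ and $j$, orthogonal to the
$M^i\sigma$ for $i<j$. The vectors $|s|^{i-l}A^i\sigma$ are within $O(s)$ of a basis
of the second block, so $w_2=O(s)w_1$. Hence $dw_1/ds=O(1)w_1$ and $Aw$ is
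bounded. Therefore $w\mapsto w_1(\lambda)$ is an isomorphism onto $K_\lambda$, and it
is the same in both charts. It preserves the forms, and takes the compression of
$M$ to the limit of $\iota^*A\iota$, which is $M^0$. We have a junction.

Conversely, a junction gives $E^1=E^0\oplus\bigoplus_{i<j}\OO(j-1-2i)$. Use the
frame $|s|^{i-l}M^i\sigma$ of the second part, and let $s\to0$. Then $(E^1,|s|M)$,
with its form, converges to the sum of $(E^0,0)$ and the junction with $k=0$ and
$M^j=0$. By the first half of the proof, the latter belongs to the exact solution
$R_a/s$ with $R$ irreducible. Now twist by $L^{\mp1}$. This turns $(E^1,|s|M)$ into
the trivial bundle with the map $|s|A(z)$. Trivialisations persist under small
deformations, so $sT_a\to0\oplus R_a$ up to unitary conjugation.

By Lemma \ref{poles}, the solution on $I_1$ has the required pole. The first half
of the proof then gives a second junction, whose $M^0$ is the limit of the
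$k\times k$ block of $A$. As $H^0(E^1(1-j))$ is a line, the two sections $\sigma$
agree up to a phase. Hence so do the complements and the compressions, which is
the matching condition.
\end{proof}

The ideal in the next lemma is the one found in \cite[Sec.~4.2]{CH}.

\begin{lemma}\label{ideal}
Let $S_0,S_1$ be real, with no common component. Pairs of sheaves on these curves,
with forms and a junction, correspond to ideal sheaves $\II\supset(p_0,p_1)$ such
that $\tau\II=(p_0,p_1):\II$. The sheaves are $(\II/(p_i))(2k+j-1)$, the section
$\sigma$ is $p_0$, and the form on $S_i$ is
\begin{equation}\label{form}
\ip ba=(\pm1)^{j-1}(-1)^{k+i+1}\zeta^{2k+j-1}
\sum_{p_i=0}\Res\frac{b^\dagger a\,d\eta}{p_0p_1}.
\end{equation}
\end{lemma}
\begin{proof}
Given a junction, define a polynomial in $\eta$ of degree less than $k+j$ by
\begin{equation}\label{theta}
\theta(w)=p_1\,\sigma^\vee(\eta-M)^{-1}w=p_1\sum_{i\ge0}\eta^{-i-1}\sigma^\vee M^iw .
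\end{equation}
Modulo $p_1$ we have $\theta(Mw)=\eta\theta(w)$ and $\theta(\sigma)=p_0$. For $j>0$,
the second equation is Cramer's rule, as $M-M^0$ maps $E^0$ to multiples of
$\sigma$. For $j=0$, it is the formula for the determinant of a rank one
perturbation.

For generic $\zeta$, $p_0$ is invertible modulo $p_1$, so $\theta$ is bijective and
$\sigma$ is cyclic. Thus $\theta$ identifies $\LL^1_\lambda$ with
$(\II/(p_1))(2k+j-1)$ for an ideal $\II\supset(p_0,p_1)$. By (\ref{theta}), $E^0$
consists of the polynomials in $\II$ of degree less than $k$. These represent
$\II/(p_0)$, with $M^0$ acting as $\eta$.

Equation (\ref{theta}) also gives $\sigma^\vee w=\sum\Res\theta(w)\,d\eta/p_1$. Since
$p_0^\dagger=(-1)^k\zeta^{-2k}p_0$, this is (\ref{form}) for $i=1$ and $b=p_0$. The
case of general $b$ follows as $\sigma$ is cyclic. The case $i=0$ follows from the
residue theorem, because there is no residue at infinity when $a,b$ have degree
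less than $k$.

By residue duality for $S_i\to\PP^1$, the dual of $\II/(p_i)$ consists of the
fractions $f/p_{1-i}$ with $f\II\subset(p_0,p_1)$. So (\ref{form}) is holomorphic
and perfect exactly when $\tau\II=(p_0,p_1):\II$.

Conversely, given $\II$, define $E^0\subset E^1$ as the polynomials in $\II$ of
degrees less than $k$ and $k+j$, and use (\ref{form}). Then $\sigma^\vee a$ is the
coefficient of $\eta^{k+j-1}$ in $a$. The conditions for a junction follow by
Euclidean division by $p_0$.
\end{proof}

\emph{Generic spectral data} consist of:
\begin{itemize}
\item compact, real, reduced curves $S_0\in|\OO(2k)|$ and $S_1\in|\OO(2k+2j)|$,
with no common component;
\item a splitting of $S_0\cap S_1$ into subschemes $S_{01}$ and
$S_{10}=\tau S_{01}$, residual to each other as in Lemma \ref{ideal}; their ideals
define sheaves
\[\LL^i_{\mu_1}=\OO(2k+j-1)[-S_{01}]|_{S_i},\qquad
\LL^i_{-\mu_1}=\OO(2k+j-1)[-S_{10}]|_{S_i},\]
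with the forms (\ref{form});
\item isometries $\LL^0_{\mu_1}\otimes L^{\mu_0-2\mu_1}\simeq\LL^0_{-\mu_1}$ and
$\LL^1_{-\mu_1}\otimes L^{2\mu_1}\simeq\LL^1_{\mu_1}$, up to multiplication by
opposite phases.
\end{itemize}
The resulting flows must be positive, on the closure of $I_0$ and on $I_1$
respectively. This is the list of \cite[Sec.~4.2]{CH}, with the forms written out.
The real structure on $\LL^1_0$ listed there is supplied by $J$.

\begin{proposition}\label{spectral}
Generic Nahm data are equivalent to generic spectral data.
\end{proposition}
\begin{proof}
Combine Hitchin's correspondence with Lemmas \ref{junction} and \ref{ideal}. The
involution $J$ covers $\tau$ and exchanges the two junctions, so it exchanges the
two ideals. Changing the phase of either $\sigma$ multiplies the two isometries by
opposite phases. In the other direction, irreducibility holds because the curves
have no common component.
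\end{proof}

\subsection{The curves of a caloron, and the main theorem.}
Replacing $T_a$ by $-ix_a$ in $A(\zeta)$ gives a function $\eta$ on $X$. It is
holomorphic for the complex structure labelled by $\zeta$, and its level sets are
cylinders $C$. Let $\bar\partial_C$ be the Cauchy--Riemann operator of $\nabla^z$ on
$C$. The spectral curves of a caloron lie in $|\OO(2k)|$ and $|\OO(2k+2j)|$. Their
points are the cylinders on which $\bar\partial_C$ has a non-zero decaying solution,
for $z\in I_0$ and $z\in I_1$ respectively \cite{GM}. The caloron is \emph{generic}
if these curves are reduced and have no common component.

\begin{proposition}\label{curves}
A caloron is generic if and only if its Nahm data are, and the curves then
coincide.
\end{proposition}
\begin{proof}
We use the cohomological description of $K_z$, as in \cite{DK} and
\cite[Sec.~5.1]{CH}. Fix $\zeta$, and consider the Dolbeault complex of $\nabla^z$
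on forms that decay rapidly with all their derivatives. We have
$D_z=\bar\partial+\bar\partial^*$ up to a constant, and $G_z$ preserves such forms.
So the cohomology is $K_z$, in degree one, and $\eta$ acts on it as $A(\zeta)$.

Multiplication by $\eta-\eta_0$ is injective on the complex. By Taylor's theorem,
the quotient consists of formal series in $\bar\eta-\bar\eta_0$ with coefficients on
the cylinder $C=\{\eta=\eta_0\}$. On such series the transverse component of
$\bar\partial$ is onto, and its kernel is parametrised by the constant term. The
long exact sequence is therefore
\[0\to\ker\bar\partial_C\to K_z\xrightarrow{A(\zeta)-\eta_0}K_z\to
\operatorname{coker}\bar\partial_C\to0 .\]
So corresponding curves have the same points. They also have the same degree, so
if one is reduced they are equal.
\end{proof}

Putting everything together gives the theorem of \cite{CH}, with its restriction
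to the closure of the generic set shown to be vacuous. Closure refers to smooth
convergence on compact sets, up to gauge, among calorons of charge $(k,j)$.

\begin{theorem}\label{main}
A) The following are equivalent: generic calorons of charge $(k,j)$, generic Nahm
data of charge $(k,j)$, and generic spectral data. The Nahm transforms give the
equivalence between the first two.

B) The Nahm transforms are inverse bijections between all calorons of charge
$(k,j)$ and all Nahm data of charge $(k,j)$. Every such caloron lies in the closure
of the generic set.
\end{theorem}
\begin{proof}
Propositions \ref{down} and \ref{up} give the bijections in B). Part A) then follows
from Propositions \ref{spectral} and \ref{curves}. The last assertion is Proposition
\ref{dense} below.
\end{proof}

\section{Moduli: generic solutions are dense}\label{sec:moduli}
We split Nahm's equations into a complex and a real equation, following Donaldson
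\cite{Do}. The matrices that appear are those of a chainsaw quiver, as in Takayama
\cite{Ta}. The dimension count is a variant of one by Finkelberg and Rybnikov
\cite{FR}.

\begin{proposition}\label{dense}
Any Nahm data can be made generic by a perturbation that is arbitrarily small in
$L^2$ for the $T_m$, and arbitrarily small for $u$. The corresponding calorons
converge.
\end{proposition}
\begin{proof}
Under such perturbations $\hat D_x$ converges in operator norm, since
$W\subset C^0$. So the second statement follows from the first.

\emph{Matrices.} Let $B$ and $M$ denote $M^0$ and $M$ at $\zeta=0$, of sizes $k$ and
$n=k+j$. Let $g_+$ be the inclusion of $E^0$ at $\mu_1$, and $g_-$ the orthogonal
projection onto $E^0$ at $-\mu_1$. Then
\begin{equation}\label{quiver}
Mg_+-g_+B=a_+b_+,\qquad g_-M-Bg_-=a_-b_-,
\end{equation}
with columns $a_\pm$ and rows $b_\pm$. Here $a_+=\sigma$ and $b_-=\sigma^\vee$; if
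$j=0$, also $b_+=\sigma^\vee$ and $a_-=\sigma$. Counting equations, every component of
the variety (\ref{quiver}) has dimension at least $e=k^2+n^2+2(k+n)$.

Stratify this variety by the joint Jordan type of $(B,M)$. For an eigenvalue
$\eta$, let $\beta_i$ and $\nu_i$ be the numbers of Jordan blocks of $B$ and $M$ of
size at least $i$. The pairs $(B,M)$ of a given type have codimension
$\sum_\eta(\sum_i(\beta_i^2+\nu_i^2)-1)$. Given the other matrices, each $g_\pm$ ranges
over an affine space of dimension $\sum_{\eta,i}\beta_i\nu_i$, or over the empty set.
For $g_+$ to exist we need $b_+Na_+=0$ whenever $NM=BN$. Each common eigenvalue thus
imposes a non-trivial equation on its own components of $(a_+,b_+)$, and likewise of
$(a_-,b_-)$. So the stratum has dimension at most
\[e+\sum_\eta\Bigl(1-\sum_i(\beta_i-\nu_i)^2-2c_\eta\Bigr),\]
where $c_\eta$ is $1$ for a common eigenvalue and $0$ otherwise. This is less than
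$e$ unless $B\oplus M$ has distinct eigenvalues. Hence there is a point of
(\ref{quiver}) with distinct eigenvalues as close as we like to the given one. A
solution to Nahm's equations with this spectrum at $\zeta=0$ is generic, and we now
construct one.

\emph{The complex equation.} Put $Z_1=\hat\nabla_0-iT_3$ and $Z_2=T_1+iT_2$. Nahm's
equations and (\ref{match}) read
\[[Z_1,Z_2]=i\sum_\lambda u_2u_1^*\delta_\lambda,\qquad
[Z_1,Z_1^*]+[Z_2,Z_2^*]=\sum_\lambda(u_1u_1^*-u_2u_2^*)\delta_\lambda .\]
Let $\delta M$ be the change in the matrix of $M$, computed at each of the two points
of (\ref{quiver}) in its own basis $(g_+,a_+,Ma_+,\dots,M^{j-1}a_+)$. For $j>0$,
$\delta M$ has entries only in the block $B$, in the row $b_+$ under it, and in the
last column. The original basis consists of solutions of $Z_1w=0$. By the proof of
Lemma \ref{junction}, near $\mu_1$ they form a matrix
\[\Gamma=\Gamma_0(s)\diag(1_k,|s|^l,|s|^{l-1},\dots,|s|^{-l}),\]
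where $\Gamma_0$ has an invertible block diagonal limit. So $\Gamma\,\delta M\,\Gamma^{-1}$
is uniformly small near $\mu_1$, and commutes with $Z_1$. Add it to $Z_2$.

Do the same near $-\mu_1$, using the dual basis $(g_-,b_-,\dots,b_-M^{j-1})$, and on
$I_0$, using the change in $B$. If $j=0$, read off the new $u$ from $a_\pm,b_\pm$. The
two prescriptions on $I_1$ are conjugate by a matrix close to the identity. We join
them by a small complex gauge transformation in the middle of $I_1$. The result is a
small perturbation that solves the complex equation and has the desired spectrum.

\emph{The real equation.} Let $\mathfrak h$ be the space of Hermitian $L^2_1$
endomorphisms $h$ of $K$ whose two limits at $\lambda$ are $\iota h_\lambda\iota^*$, for
a single $h_\lambda$. Hardy's inequality gives $[T_a,h]\in L^2$. So pairing with
$\mathfrak h$ and integrating by parts makes each equation a smooth map from $L^2$
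perturbations to the dual of $\mathfrak h$. Moreover, the action
\[(Z_1,Z_2,u_1,u_2)\mapsto(e^hZ_1e^{-h},e^hZ_2e^{-h},e^{-h}u_1,e^hu_2)\]
is smooth on these perturbations. It preserves the complex equation and the
spectrum. At the original solution, the derivative of the real equation in $h$ is
twice the quadratic form
\[\sum_m\|[\hat\nabla_m,h]\|^2+\sum_\lambda\bigl(|h_\lambda u_1|^2+|h_\lambda u_2|^2\bigr).\]
If this vanishes, the image of $h$ is a summand as in ($*$), so $h=0$. By Rellich's
lemma the form is coercive on $\mathfrak h$. The implicit function theorem now gives a
small $h$ that solves the real equation.

With $T_0$ gauged to zero, the new solution is smooth on each interval. Its residues
exist by Lemma \ref{poles}, and are unchanged because the perturbation is $L^2$. The
equations at $\lambda$ are (\ref{match}). The solution is generic, hence irreducible,
so it gives the required Nahm data.
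\end{proof}

\end{document}
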